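# Bounding tidal heating in neutron stars via a vorticity sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the tidal heating of a nonspinning fluid neutron star at finite frequency, in full general relativity and without expanding in the viscosities or reaction rates. The known dissipation number, derived for weak viscosity and frequencies far below the Brunt-Väisälä frequency, turns out to be an upper bound on the low-frequency average for any viscosity. All further heating, including bulk viscosity and $g$-mode resonances, obeys an integral bound fixed by the equilibrium equation of state. Its leading constant is a norm of the vorticity of the static tide, and we obtain this vorticity in closed form for arbitrary compactness. For chemically reacting matter we prove a matching lower bound, so the constant is optimal and the bound becomes a sum rule that is independent of the reaction rates. We also solve the transition between the incompressible and barotropic regimes for weak stratification, where bulk viscosity first enters at seventh post-Newtonian order. Finally, we use these results to limit the change in the number of gravitational-wave cycles during inspiral.

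## I. Introduction

Tides in a neutron star binary both store and dissipate energy. The dissipation enters the gravitational-wave (GW) phase at fourth post-Newtonian (4PN) order through the dissipation number $\nu_2^E$, which has been constrained with GW170817 [1].

Saketh, Zhou, Ghosh, Steinhoff and Chatterjee [2] computed $\nu_2^E$ to all orders in compactness from gravitational Raman scattering. They found that only shear viscosity contributes, because the static tide of a stratified star preserves the volume of each fluid element. Savić and Vernizzi [3] confirmed this and reduced $\nu_2^E$ to a positive integral. Both calculations are first order in viscosity. Both also require frozen composition and a frequency well below the Brunt-Väisälä frequency, a condition that fails in the later inspiral. They leave open how much heating bulk viscosity and $g$-modes can add.

Outside that regime, the problem has been studied model by model. For barotropic perturbations, a calculation at first order in viscosity gives a nonzero bulk contribution [4]. Finite reaction rates have been treated numerically [5–7]. Estimates for hyperonic matter range from a potentially detectable dephasing [8] to about $10^{-3}$ rad [9]. Recent model-independent bounds [10–12] constrain conservative Love numbers and mode frequencies. We know of no corresponding relativistic upper bound on the heating, and we derive one here.

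Our approach builds on three Newtonian ideas. The incompressible and irrotational equilibrium tides were distinguished in Ref. [13]. Reisenegger [14] used sum rules to limit tidal overlap integrals. Ogilvie [15] computed the frequency-averaged dissipation by inertial waves from the energy delivered by an impulse, and we adapt that argument.

### A. Summary of methodology and results

#### 1. A bound for arbitrary viscosity and reaction rates

We extend $\nu_2^E$ to a function $\nu(\omega)$ for each polar multipole $\ell\ge2$. At every frequency we construct a volume-preserving tide from the equilibrium equation of state (EoS) alone. Its shear heating defines a function $\nu_\eta(\omega)$, with $\nu_\eta(0)=\nu_2^E$ for $\ell=2$. We show that there is a function $\nu_v\ge0$ such that

$$
\left|\sqrt{\nu}-\sqrt{\nu_v}\right|\le\sqrt{\nu_\eta},\tag{1}
$$

$$
\left[\frac{2R}{\pi}\int_0^{\omega_*}\frac{\nu_v}{\omega^2}\,d\omega\right]^{1/2}\le\sqrt{\mathcal I}+\Delta .\tag{2}
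$$

Here $R$ is the stellar radius and $\omega_*$ is the upper edge of the band. The constant $\mathcal I$, given in Eq. (22), requires only the static tide. The correction $\Delta$, given in Eq. (24), vanishes as $\omega_*\to0$. Neither depends on the viscosities, the reaction rates or the stratification.

#### 2. Sum rule for reacting matter

When reactions are the only source of dissipation, $\nu=\nu_v$. If they act throughout the star, we also obtain the lower bound

$$
\left[\frac{2R}{\pi}\int_0^{\omega_*}\frac{\nu}{\omega^2}\,d\omega\right]^{1/2}\ge\sqrt{\mathcal I-\frac{\mathcal J}{\omega_*^2}}-\Delta \tag{3}
$$

for $\omega_*\ge\bar N\equiv\sqrt{\mathcal J/\mathcal I}$. The constant $\mathcal J$ involves the frozen sound speed but no rates, and $\bar N$ is an average buoyancy frequency. Thus the integral in brackets equals $\mathcal I$, up to explicit errors, however fast or slow the reactions are. The integral that determines the dephasing obeys a second bound,

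$$
\left[\frac{2R}{\pi}\int_0^{\omega_*}\nu\,d\omega\right]^{1/2}\le\sqrt{\mathcal J}+\Delta_B ,\tag{4}
$$

where $\Delta_B$ is also independent of the rates. Equations (1)–(4) are exact within linear perturbation theory.

#### 3. Transition between regimes and effect on the waveform

For slow tides and weak stratification we obtain $\nu(\omega)$ itself, Eq. (30). It shows that the conclusions of Refs. [2] and [4] about bulk viscosity are two limits of one function. The resulting limits on the waveform are Eqs. (34) and (35).

### B. Outline

Section II defines $\nu(\omega)$ and Sec. III specifies the matter. Section IV sets up the perturbation theory. Section V derives Eqs. (1)–(4), Sec. VI treats the transition, and Sec. VII discusses observables. We conclude in Sec. VIII. The appendices contain a positivity identity and a solvable Newtonian example. We set $G=c=1$.

## II. Wave scattering formalism for tides

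We fix a polar multipole $\ell\ge2$, with real unit-normalized harmonic $Y$ and time dependence $e^{-i\omega t}$. Our reference is the *barotropic star*. It has the same equilibrium as the real star, but it is inviscid and always in chemical equilibrium.

Let $z_b(\omega)$ be a real, regular perturbation of the barotropic star that is continuously differentiable on $0\le\omega\le\omega_*$ (see Sec. IV D). We normalize its static limit so that at large $r$

$$
\delta g_{tt}\simeq\left[\frac{8\pi}{(2\ell+1)R^{2\ell+1}}\right]^{1/2}r^\ell\,Y .\tag{5}
$$

Now let the same incoming wave, of power $P_{\rm in}$, scatter off the real star. Denote the two partial-wave $S$-matrix elements by $S_b$ and $S$, with $|S_b|=1$. We define $\nu$ by

$$
\tfrac12R\,\omega^2\nu(\omega)\equiv P=\left(1-|S|^2\right)P_{\rm in}+|S-S_b|^2P_{\rm in}.\tag{6}
$$

The first term is the mean heating rate. The second is the power radiated by the difference of the two solutions. It ensures that energy given to a weakly damped $g$-mode is counted even if it is later reradiated. Any upper bound on $\nu$ is therefore a bound on the heating.

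For $\ell=2$, Eq. (5) corresponds to a tidal amplitude $E_{ij}E^{ij}=3/R^5$. The heating law $\frac13R^6\nu_2^E\dot E_{ij}\dot E^{ij}$ of Refs. [2, 3] then has mean value $\frac12R\omega^2\nu_2^E$, in agreement with Eq. (6).

The amplitude of $z_b$ at $\omega>0$ is a convention, which multiplies $\nu$ by a factor tending to one as $\omega\to0$. Our inequalities hold in every such convention. They require no separation of the exterior field into tide and response.

## III. Stellar interior and viscosity

The background metric is $-\alpha^2dt^2+ds^2+r^2d\Omega^2$. A subscript $s$ denotes a derivative with respect to proper radial distance, and $r_s^2=1-2m/r$. We write

$$
w=\rho+p,\quad g=\frac{\alpha_s}{\alpha},\quad u=\frac{r_s}{r},\quad D=\frac{3m}{r}-4\pi r^2\rho,\quad L=\ell(\ell+1).
$$

The equilibrium equations are

$$
\begin{aligned}
p_s&=-wg, & ug&=m/r^3+4\pi p,\\
g_s&=4\pi(\rho+3p)-g^2-2ug,\qquad & u_s&=ug-u^2-4\pi w .
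\end{aligned}\tag{7}
$$

We take a smooth cold EoS with $c_{\rm eq}^2=dp/d\rho>0$ in the interior and a polytropic surface at which $\rho\to0$. The density then decreases outward, so $D\ge0$.

Let $\theta$ and $\sigma_{ij}$ be the trace and trace-free part of the strain of a fluid element. The shear stress is $-2\eta\dot\sigma_{ij}/\alpha$. The Lagrangian pressure perturbation is $-wc_{\rm eq}^2\theta+\Pi$, where

$$
\Pi=\sum_a\Pi_a-\frac{\zeta}{\alpha}\dot\theta,\qquad \dot\Pi_a+\frac{\Pi_a}{\tau_a}=-B_a\dot\theta .\tag{8}
$$

Any linearized reaction network obeying Onsager reciprocity takes this form, once its rate matrix and the composition Hessian of the energy are diagonalized together. The relaxation times $\tau_a$ are redshifted, and $\tau_a=\infty$ describes a frozen species. The moduli add up to

$$
B\equiv\sum_aB_a=w\,(c_{\rm ins}^2-c_{\rm eq}^2),
$$

where $c_{\rm ins}$ is the sound speed at fixed composition. In the frequency domain,

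$$
\Pi=-\mathcal B\,\theta,\qquad \mathcal B=\sum_a\frac{B_a\,\omega\tau_a}{\omega\tau_a+i}-\frac{i\omega\zeta}{\alpha}.\tag{9}
$$

The profiles $\eta$, $\zeta$, $B_a$ and $1/\tau_a$ are smooth, nonnegative and time independent. The first three are $O(p)$ at the surface. Their magnitudes are arbitrary.

As is usual in stellar perturbation theory, we take the linear initial-value problem to be well posed. Its Laplace transform defines the outgoing steady state at real frequency.

## IV. Stellar perturbation theory including viscosity

### A. Metric and matter perturbations

A perturbation consists of the lapse perturbation $\delta\alpha$ and a triple $z=(h_{ij},\xi_i,b_i)$. Here $h_{ij}$ perturbs the spatial metric, $\xi_i$ is the fluid displacement, and $\dot b_i$ is the shift. The strain is $\frac12h_{ij}+\nabla_{(i}\xi_{j)}$. In Regge-Wheeler gauge,

$$
\begin{aligned}
\delta\alpha&=-\tfrac12\alpha H_0Y, & h_{ij}dx^idx^j&=(H_2\,ds^2+Kr^2d\Omega^2)\,Y,\\
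b_idx^i&=bY\,ds,\qquad & \xi_idx^i&=WY\,ds+V\,dY .
\end{aligned}
$$

Suppressing $Y$ in scalars, we have

$$
\theta=W_s+2uW-\frac{LV}{r^2}+K+\frac{H_2}{2},\qquad \delta\rho=-w\theta-\rho_sW .\tag{10}
$$

The momentum constraints, integrated once in time, contain no viscous terms:

$$
K_s=gK+u(H_2-K)+\frac{Lb}{2r^2}+8\pi wW,\qquad b_s+gb=H_2+K-16\pi wV .\tag{11}
$$

### B. Energy balance

The quadratic 3+1 Lagrangian of the barotropic star is

$$
\tfrac12\langle\dot z,\dot z\rangle-U[h,\delta\rho]-\int\delta\alpha\left(\delta\rho-\frac{\delta\,{}^{(3)}\!R}{16\pi}\right)d\mathcal V ,\tag{12}
$$

where $d\mathcal V$ is the proper volume element and

$$
\langle z,z\rangle=\int\left[w\,|\xi+b|^2+\frac{k_{ij}k^{ij}-(k^i{}_i)^2}{8\pi}\right]\frac{d\mathcal V}{\alpha},\qquad k_{ij}=\tfrac12h_{ij}-\nabla_{(i}b_{j)} .\tag{13}
$$

The potential energy $U$ is given in Appendix A. It depends on $\xi$ only through $\delta\rho$. The stresses of Sec. III add the virtual work $\int(\alpha\Pi\,\delta\theta-2\eta\dot\sigma^{ij}\delta\sigma_{ij})\,d\mathcal V$.

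Varying the shift shows that Eq. (11) means that $z$ is orthogonal to every pure shift $(0,0,b')$. For compactly supported perturbations obeying the constraints, both energies are nonnegative. For $U$ this follows from Eq. (A5).

For the kinetic energy we use maximal slicing, as in the general positivity argument of Ref. [16]. The pure shift $b_i'=\alpha^2\nabla_iT$ is a change of time slicing and itself obeys the momentum constraint. Adding it therefore leaves $\langle z,z\rangle$ unchanged. Choose the decaying solution of $\nabla^i(\alpha^2\nabla_iT)=k^i{}_i$. This removes the trace and makes Eq. (13) a sum of squares. We may thus write $\|z\|^2=\langle z,z\rangle$ and use the Cauchy-Schwarz inequality.

By Eq. (8), the energy

$$
E=\tfrac12\|\dot z\|^2+U+E_c,\qquad E_c=\sum_a\int\frac{\alpha\Pi_a^2}{2B_a}\,d\mathcal V ,
$$

is converted into heat at the rate

$$
\dot Q=\int\Big(2\eta\,\dot\sigma_{ij}\dot\sigma^{ij}+\zeta\dot\theta^2+\sum_a\frac{\alpha\Pi_a^2}{B_a\tau_a}\Big)d\mathcal V .\tag{14}
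$$

In an outgoing steady state, the mean power of an applied force equals the mean of $\dot Q$ plus the radiated power.

### C. Convective displacements and vorticity

A barotropic star has displacements that cost no potential energy [17]. For any function $j(r)$ that is $O(r^{\ell+1})$ at the center and $O((R-r)w)$ at the surface, define $\kappa[j]$ by

$$
H_0=H_2=K=0,\qquad W=\frac{j}{r^2\alpha w},\qquad V=\frac{j_s}{L\alpha w},\qquad b=-\frac{16\pi j}{L\alpha}.\tag{15}
$$

These fields satisfy Eq. (11). Since $(\alpha w)_s=\alpha\rho_s$, Eq. (10) gives

$$
\theta[\kappa]=-\frac{\rho_s\,j}{r^2\alpha w^2},\qquad \delta\rho[\kappa]=0 .\tag{16}
$$

A convective displacement can therefore produce any desired compression of the fluid elements while leaving $h_{ij}$ and $\delta\rho$ untouched.

We measure the time-integrated vorticity of a perturbation by

$$
\varpi=\left(\frac{V}{\alpha^2}\right)_s-\frac{W+b}{\alpha^2}.
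$$

If $z$ obeys Eq. (11), the shift of $\kappa$ drops out of $\langle\kappa,z\rangle$. What remains is

$$
\langle\kappa[j],z\rangle=\int\frac{j(W+b)+j_sV}{\alpha^2}\,ds=-\int j\,\varpi[z]\,ds .\tag{17}
$$

For a convective displacement, $\varpi=-\mathcal Lj$ and $\|\kappa\|^2=\int j\,\mathcal Lj\,ds$, where

$$
\mathcal Lj=-\frac1L\left(\frac{j_s}{\alpha^3w}\right)_s+\frac{1}{\alpha^3w}\left(\frac1{r^2}-\frac{16\pi w}{L}\right)j .\tag{18}
$$

This operator is strictly positive. Indeed, if $\|\kappa\|=0$, then in maximal slicing $b_i$ is a decaying Killing vector and $\xi_i=-b_i$, so both vanish.

Finally, for $\eta=0$, varying the action along $\kappa[j]$ gives the vorticity equation

$$
\langle\kappa,\ddot z\rangle=\int\alpha\,\Pi\,\theta[\kappa]\,d\mathcal V,\qquad\text{or}\qquad \omega^2\varpi=\frac{\rho_s\mathcal B\,\theta}{w^2}.\tag{19}
$$

### D. Static limit

For $\eta=0$ we have $H_0=H_2\equiv H$. Equations (10), (11) and (19) are then four first-order equations for $(K,b,W,V)$. They are closed by the tangential Euler equation,

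$$
(c_{\rm eq}^2+\mathcal B/w)\,\theta=gW-\tfrac12H-\omega^2V/\alpha^2 ,
$$

and by the algebraic identity of Detweiler and Lindblom [18]. In our variables that identity expresses $(L/2-1+D)H$ linearly in the four unknowns, with coefficients polynomial in $\omega^2$. Since $D\ge0$, the system is analytic at $\omega^2=0$ when $\mathcal B/\omega^2$ is held fixed.

Two solutions are regular at the center, and finiteness of $\theta$ at the surface imposes one linear relation between them. For $\mathcal B=0$ this gives a family $z_b$ that is analytic in $\omega^2$ and has $\varpi=0$. Its static limit has a nonzero metric perturbation, since otherwise it would be a convective displacement with $\mathcal Lj=0$. This metric obeys the standard equations [19]

$$
H_{ss}+(2u+g)H_s+\left[4\pi\Big(5\rho+9p-\frac{\rho_s}{g}\Big)-4g^2-\frac{L}{r^2}\right]H=0,\qquad K_s=H_s+2gH .\tag{20}
$$

The static tide of Refs. [2, 3] has the same metric, but it has $\theta=0$ and hence $W=H/2g$. We now compute its vorticity $\varpi_{\rm eq}$. Take $V$ from Eq. (10) and $b$ from the first of Eqs. (11). The undifferentiated $K$ terms cancel, leaving

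$$
\frac{L\alpha^2}{r^2}\varpi_{\rm eq}=W_{ss}+(4u-3g)W_s+\Big(2u_s-g_s+4u^2+2ug-6g^2+16\pi w-\frac{L}{r^2}\Big)W .
$$

With Eq. (7), the equation for $H$ becomes

$$
0=W_{ss}+\Big(\frac{2g_s}{g}+2u+g\Big)W_s+\Big(8\pi(\rho+3p)-g_s-2u_s-4g^2-\frac{L}{r^2}\Big)W .
$$

Subtracting and using Eq. (7) again leaves $2(D/r^2-g^2)(W_s+gW)/g$. Therefore

$$
\boxed{\;\varpi_{\rm eq}=\frac{D-r^2g^2}{L\,\alpha^3g}\left(\frac{\alpha H}{g}\right)_s\;}\tag{21}
$$

The two static tides differ by a convective displacement $\kappa_0=\kappa[j_0]$, with $\mathcal Lj_0=-\varpi_{\rm eq}$. We introduce a second seminorm,

$$
\|\kappa\|_B^2=\int\alpha B\,\theta[\kappa]^2\,d\mathcal V=\int\mathcal W\,j^2ds,\qquad \mathcal W=\frac{\rho_s^2B}{r^2\alpha w^4}.
$$

The constants in Eqs. (2)–(4) are then

$$
\mathcal I=\|\kappa_0\|^2=\int\varpi_{\rm eq}\,\mathcal L^{-1}\varpi_{\rm eq}\,ds,\qquad \mathcal J=\|\kappa_0\|_B^2 .\tag{22}
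$$

They require one second-order boundary-value problem beyond the calculation of the static Love number.

## V. Bounds and sum rules

### A. A volume-preserving tide at every frequency

Let $\theta_b$ be the expansion of the barotropic solution at frequency $\omega$. Define

$$
\kappa_\omega=\kappa\!\left[\frac{r^2\alpha w^2\theta_b}{\rho_s}\right],\qquad \psi=z_b+\kappa_\omega .\tag{23}
$$

The argument of $\kappa$ has the required behavior at both ends. By Eq. (16), $\theta[\psi]=0$, so $\psi$ produces no $\Pi$ for any bulk viscosity or reaction network. We set

$$
\begin{gathered}
\nu_\eta=\frac2R\int\eta\,\sigma_{ij}[\psi]\,\sigma^{ij}[\psi]\,d\mathcal V,\\
\Delta=\int_0^{\omega_*}\|\partial_\omega\kappa_\omega\|\,d\omega,\qquad \Delta_B=\int_0^{\omega_*}\|\partial_\omega\kappa_\omega\|_B\,d\omega .
\end{gathered}\tag{24}
$$

At $\omega=0$, $\psi$ is the incompressible static tide. Hence for $\ell=2$, $\nu_\eta(0)$ is the heating integral that Ref. [3] showed to equal $\nu_2^E$. For a family $z_b$ analytic in $\omega^2$, both $\Delta$ and $\Delta_B$ are $O(\omega_*^2)$.

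Adding $\kappa_\omega$ to $z_b$ changes only the kinetic term of Eq. (12). Thus $\psi$ fails to solve the equations of the real star in just two ways: through the inertia $\ddot\kappa_\omega$ and through its own shear stress. Outside the star, $\psi=z_b$. The exact solution is therefore

$$
z=\psi+\chi_1+\chi_2 ,
$$

where $\chi_1$ and $\chi_2$ are purely outgoing responses of the real star. The first is driven by the force $\omega^2\kappa_\omega$, and the second by the shear stress of $\psi$. By "the force $\kappa$" we mean the virtual work $\langle\kappa,\delta z\rangle$. It vanishes on lapse and shift variations, so it preserves the constraints.

Let $\mathcal P$ be the nonnegative Hermitian form that gives the mean heating plus the power radiated by the $\chi$ fields. We assign no radiation to $\psi$. Then $P=\mathcal P[z]$ and $\mathcal P[\psi]=\frac12R\omega^2\nu_\eta$, and we define $\nu_v$ by $\mathcal P[\chi_1]=\frac12R\omega^2\nu_v$.

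Because $\theta[\psi]=0$, the mean power that the shear stress of $\psi$ delivers to $\chi_2$ is $-\mathrm{Re}\,\mathcal P(\psi,\chi_2)$. Energy balance sets this equal to $\mathcal P[\chi_2]$. Hence

$$
\mathcal P[\psi+\chi_2]=\mathcal P[\psi]-\mathcal P[\chi_2]\le\mathcal P[\psi].
$$

The triangle inequality for $\sqrt{\mathcal P}$ now gives Eq. (1).

### B. Response to an impulse

Fix a real convective displacement $\kappa$ and apply the force $\delta(t)\kappa$. The response $\chi(t)$ starts from $\chi=0$, $\dot\chi=\kappa$ and $\Pi_a=0$, with energy $\frac12\|\kappa\|^2$. It has compact support at each time, since the exterior field is determined locally by a solution of the Zerilli wave equation. Let

$$
C(t)=\langle\kappa,\dot\chi(t)\rangle .
$$

A force $F(t)\kappa$ of finite duration does the total work

$$
\frac12\iint F(t)\,C(|t-t'|)\,F(t')\,dt\,dt' .
$$

This equals the final energy plus the heat produced, so it is nonnegative. By Bochner's theorem there is a positive measure $\mu$ on $[0,\infty)$ with

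$$
C(t)=\int\cos\omega t\;d\mu(\omega),\qquad \int d\mu=\|\kappa\|^2 .\tag{25}
$$

Denote the density of the absolutely continuous part of $\mu$ by $|\kappa|_\omega^2$. The force $\kappa\cos\omega t$ supplies the mean power

$$
\frac12\,\mathrm{Re}\int_0^\infty e^{i(\omega+i0)t}C(t)\,dt=\frac\pi4\,|\kappa|_\omega^2 .
$$

This is a nonnegative quadratic form in $\kappa$, so $|\cdot|_\omega$ is a seminorm. Applying it to the force that drives $\chi_1$ gives

$$
\frac{2R}{\pi}\frac{\nu_v(\omega)}{\omega^2}=|\kappa_\omega|_\omega^2 .\tag{26}
$$

For fixed $\kappa$, Eq. (25) gives $\int|\kappa|_\omega^2\,d\omega\le\|\kappa\|^2$. To handle the frequency dependence of $\kappa_\omega$, we write $\kappa_\omega-\kappa_0=\int_0^\omega\partial_x\kappa_x\,dx$. Minkowski's integral inequality then yields

$$
\left[\int_0^{\omega_*}|\kappa_\omega-\kappa_0|_\omega^2\,d\omega\right]^{1/2}\le\int_0^{\omega_*}dx\left[\int_x^{\omega_*}|\partial_x\kappa_x|_\omega^2\,d\omega\right]^{1/2}\le\Delta .\tag{27}
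$$

Since $\|\kappa_0\|^2=\mathcal I$, this proves Eq. (2).

### C. Second moment

For the rest of this section let $\eta=\zeta=0$. We have $\Pi^2/B\le\sum_a\Pi_a^2/B_a$, so Eq. (19) gives

$$
|\dot C|\le\|\kappa\|_B\sqrt{2E_c}.
$$

The energy cannot increase and $\|\dot\chi-\kappa\|^2\ge0$. Therefore

$$
2E_c\le\|\kappa\|^2-\|\dot\chi\|^2\le2\,[C(0)-C(t)] .
$$

Combining these inequalities and integrating gives $C(0)-C(t)\le\frac12\|\kappa\|_B^2t^2$. Dividing by $t^2$ and applying Fatou's lemma to Eq. (25) as $t\to0$, we find

$$
\int\omega^2\,d\mu\le\|\kappa\|_B^2 .\tag{28}
$$

Repeating the step (27) with the weight $\omega^2$ proves Eq. (4).

### D. Lower bound and optimality

Suppose further that $B>0$ throughout the interior and that $\tau_a\le\tau_{\max}$ for some finite $\tau_{\max}$, however large. We show that $\mu$ then has no singular part.

First, $2E_c\le\tau_{\max}\dot Q$, and the total heat is finite. Hence $\dot C$ is square integrable. By Plancherel's theorem, $\mu$ is absolutely continuous on $\omega>0$.

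Second, the weight at $\omega=0$ is $\lim_{t\to\infty}\langle\kappa,\chi(t)\rangle/t$. We have $\|\chi(t)\|\le t\|\kappa\|$, and cutting off $j$ near the two ends changes $\kappa$ by an arbitrarily small norm. By Eq. (17), it therefore suffices to show that $\varpi[\chi(t)]=o(t)$ as a distribution on $0<r<R$.

By Eq. (A5), the energy bounds $K$, $\delta\rho$ and $H_2-r\,dK/dr$ locally in $L^2$. Integrating Eq. (8) gives

$$
B\theta=-\sum_a\Big(\Pi_a+\int_0^t\frac{\Pi_a}{\tau_a}\,dt'\Big).
$$

By Cauchy-Schwarz and the finiteness of the heat, this is $O(\sqrt t)$ locally in $L^2$. Equations (10) and (11) now express $W$, then $V$ and $b$, in terms of these quantities and their radial derivatives. Hence $\varpi=O(\sqrt t)$ as a distribution, as required.

For $\kappa=\kappa_0$, Eqs. (25) and (28) now give

$$
\int_0^{\omega_*}|\kappa_0|_\omega^2\,d\omega=\mathcal I-\mu\big((\omega_*,\infty)\big)\ge\mathcal I-\frac{\mathcal J}{\omega_*^2}.
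$$

With Eqs. (26) and (27), this proves Eq. (3).

Taking first $B\to0$ and then $\omega_*\to0$ makes the two bounds meet. No smaller constant can therefore replace $\mathcal I$ in Eq. (2).

## VI. Transition between the incompressible and barotropic regimes

We again set $\eta=\zeta=0$. Consider slow tides and weak stratification, that is, $\omega\to0$ with $B/\omega^2$ and $\omega\tau_a$ fixed. This keeps the compactness and the ratio $\omega/\bar N$ arbitrary.

By Sec. IV D the limit is regular, with corrections of order $\omega^2$. The metric and $\delta\rho$ tend to their static values, so $z$ tends to the incompressible static tide plus some $\kappa[j]$. Also $S-S_b=O(\omega^{2\ell+3})$, which makes the last term in Eq. (6) negligible. With $\varsigma=\mathcal B/B$, Eqs. (16), (19) and (14) give a single master equation and the associated heating:

$$
\mathcal Lj-\frac{\varsigma\,\mathcal W}{\omega^2}\,j=\varpi_{\rm eq},\qquad R\,\omega\,\nu=-\int\mathcal W\,|j|^2\,\mathrm{Im}\,\varsigma\;ds .\tag{29}
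$$

Assume that $B/p$ is bounded away from zero. The $g$-modes solve the Sturm-Liouville problem $\omega_n^2\mathcal Lj_n=\mathcal Wj_n$, with $\omega_0>\omega_1>\cdots$. We normalize them by $\int j_n\mathcal Lj_n\,ds=1$ and set $I_n=(\int j_n\varpi_{\rm eq}\,ds)^2$. Parseval's identity gives

$$
\sum_nI_n=\mathcal I,\qquad \sum_n\omega_n^2I_n=\mathcal J,\qquad \sum_n\frac{I_n}{\omega_n^2}=\int\frac{\varpi_{\rm eq}^2}{\mathcal W}\,ds .
$$

### A. A single relaxation time

For one reaction with uniform $\tau$, we have $\omega^2/\varsigma=\omega^2+i\omega/\tau$. Expanding Eq. (29) in the $j_n$ gives

$$
R\,\nu(\omega)=\sum_nI_n\,\frac{\omega_n^2\,\omega^2/\tau}{(\omega_n^2-\omega^2)^2+\omega^2/\tau^2}.\tag{30}
$$

The poles are the reaction-damped $g$-modes discussed in Ref. [20]. For every $\tau$, integration term by term gives $\frac{2R}{\pi}\int_0^\infty\nu\,\omega^{-2}d\omega=\mathcal I$ and $\frac{2R}{\pi}\int_0^\infty\nu\,d\omega=\mathcal J$. The constant in Eq. (4) is thus optimal as well.

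Each denominator in Eq. (30) is at least $\omega_n^4/(1+\omega^2\tau^2)$. We may therefore take the low-frequency limit inside the sum:

$$
\nu\simeq\frac{\omega^2}{R}\int\frac{r^2\alpha^2w^4\,\varpi_{\rm eq}^2}{\rho_s^2\,\zeta_0}\,ds,\qquad \zeta_0=\alpha B\tau .\tag{31}
$$

This is the leading bulk-viscous term. It enters at 7PN order, consistent with its absence at 4PN in Ref. [2]. It is inversely proportional to the zero-frequency bulk viscosity $\zeta_0$, because Eq. (19) fixes the nonequilibrium pressure rather than the compression.

Taking instead $\tau\to0$ at fixed $\zeta_0$, and writing $\gamma_n=\omega_n^2\tau$, we obtain

$$
R\,\nu=\sum_n I_n\frac{\gamma_n\,\omega^2}{\gamma_n^2+\omega^2}.
$$

For $\omega\gg\gamma_0$ this is the constant $\int\zeta_0\theta_b^2\,d\mathcal V$, the first-order heating of a barotropic star studied in Ref. [4]. That constant is a plateau, which ends at $\omega\sim\gamma_0$.

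### B. Arbitrary rates above the $g$-modes

For any network, $|\varsigma-\frac12|\le\frac12$, so $\mathrm{Re}\,\varsigma^{-1}\ge1$. With $y=\varsigma j$, Eq. (29) becomes

$$
(\varsigma^{-1}-\omega^{-2}\mathcal L^{-1}\mathcal W)\,y=-j_0 .
$$

In the inner product with weight $\mathcal W$, the operator $\mathcal L^{-1}\mathcal W$ is Hermitian with norm $\omega_0^2$. Hence $-(y,j_0)=X+iR\omega\nu$, with $X\ge(1-\omega_0^2/\omega^2)(y,y)$. Cauchy-Schwarz gives $2XR\omega\nu\le|(y,j_0)|^2\le\mathcal J\,(y,y)$, and so

$$
R\,\omega\,\nu(\omega)\le\frac{\mathcal J}{2\,(1-\omega_0^2/\omega^2)},\qquad\omega>\omega_0 .\tag{32}
$$

Within the limit of this section, this holds at each such frequency for every temperature profile.

## VII. Observables

### A. The 4PN dissipation number

Let a bar denote the average over $[0,\omega_*]$. Equations (1) and (2) imply

$$
\sqrt{\bar\nu}\le\sqrt{\bar\nu_\eta}+\sqrt{\frac{\pi\omega_*}{2R}}\,\big(\sqrt{\mathcal I}+\Delta\big).\tag{33}
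$$

For $\ell=2$, it follows that $\limsup_{\omega_*\to0}\bar\nu\le\nu_2^E$. Bulk viscosity can never raise the zero-frequency dissipation number above the shear value of Refs. [2, 3]. This conclusion needs neither stratification, slow reactions nor weak viscosity.

A large constant dissipation number is also excluded over a finite band. If $\eta=0$ and $\nu\ge\nu_c$ on $[\omega_i,\omega_*]$, then Eq. (2) gives

$$
\nu_c\le\frac{\pi}{2R}\,\frac{\omega_i\,\omega_*}{\omega_*-\omega_i}\,\big(\sqrt{\mathcal I}+\Delta\big)^2 .\tag{34}
$$

### B. Correction to the number of GW cycles

We use the leading-order adiabatic balance law of Ref. [2], with $\nu_2^E$ replaced by $\nu(\omega)$. Unlike Eqs. (1)–(4), this step is an approximation. For two identical stars of mass $M$,

$$
|\delta\mathcal N_{\rm GW}|=\frac{25R^6}{1024\pi M^5}\int\nu\,d\omega ,
$$

where $\omega$ is the GW angular frequency. Let $\delta\mathcal N_\eta$ be the same expression evaluated with $\nu_\eta$. Then

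$$
|\delta\mathcal N_{\rm GW}|^{1/2}\le|\delta\mathcal N_\eta|^{1/2}+\left(\frac{25R^5}{2048M^5}\right)^{1/2}\omega_*\big(\sqrt{\mathcal I}+\Delta\big).\tag{35}
$$

When reactions are the only dissipation, Eq. (4) also allows $\omega_*(\sqrt{\mathcal I}+\Delta)$ to be replaced by $\sqrt{\mathcal J}+\Delta_B$.

To indicate the scale, the Newtonian model of Appendix B has $\mathcal I\approx3.4\times10^{-3}R^3/M$. Take $M=1.4M_\odot$, $R=12$ km and $\eta=0$, and neglect $\Delta$. Equation (35) then allows about $0.025$ cycles up to a GW frequency of 500 Hz. Over 30–300 Hz, Eq. (34) allows a constant $H_\omega^E=\frac23\nu_c(R/M)^6$ of at most about 7, whereas the observational limit [1] is of order $10^3$. These numbers are Newtonian illustrations, not evaluations of the relativistic bound.

## VIII. Conclusion and future work

We have shown that tidal heating beyond the shear friction of the volume-preserving tide is driven only by the vorticity of that tide. Its frequency integral is bounded by the equilibrium EoS. For reacting matter the bound becomes a sum rule, and the rates determine only where in frequency the heating occurs.

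The derivation assumes a nonspinning single fluid with a smooth density profile and linear, time-independent transport coefficients. It omits crust elasticity, superfluidity, heat conduction and diffusion. If the star heats appreciably during the inspiral, the integral bounds apply to each thermal state but not directly to the evolving one. Equation (32) still applies above the $g$-modes when the heating is slow. We have not evaluated $\mathcal I$, $\mathcal J$ and their finite-frequency corrections for tabulated EoSs. Doing so would provide theoretical priors for searches for tidal dissipation.

## Appendix A: Positivity of the potential energy

We need a relativistic form of the Antonov-Lebovitz inequality [21]. We include a derivation for completeness, using a variable of the kind introduced by Moncrief [22].

In this appendix a prime is $d/dr$, and

$$
\begin{gathered}
f=1-\frac{2m}{r},\qquad q=\frac{r\alpha'}{\alpha},\qquad A=\frac{\alpha}{\sqrt f},\qquad n=\frac L2-1,\\
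e=(rD)'=-4\pi r^3\rho',\qquad \hat w=4\pi r^2w,\qquad \Gamma=2q-D(1+2q).
\end{gathered}
$$

Equation (7) implies

$$
\frac{rA'}{A}=\frac{\hat w}{f},\qquad \frac{r(Aq)'}{A}=\frac{\Gamma}{f},\qquad fq-\hat w=D-1+f .\tag{A1}
$$

The potential $U$ is the quadratic part of $\int\alpha(\rho-{}^{(3)}\!R/16\pi)\,d\mathcal V$ at fixed $\alpha$ and baryon number. The redshifted chemical potential is uniform, so in this integral we may replace $\rho$ by $-p+c_{\rm eq}^2\delta\rho^2/2w$, with $p$ the background pressure. For the spatial metric $e^{h}ds^2+\varrho^2d\Omega^2$, where $h=H_2Y$ and $\varrho=re^{KY/2}$, we have up to a boundary term

$$
\int\alpha\,{}^{(3)}\!R\,d\mathcal V=\int\left[\alpha e^{h/2}(2+LKY)+e^{-h/2}\big(2\alpha\varrho_s^2+4\alpha_s\varrho\varrho_s\big)\right]ds\,d\Omega .
$$

Expanding to second order and setting $Z=H_2-rK'$ gives

$$
16\pi U=\int_0^\infty A\left[\frac{q\mathcal R^2}{2e}-\frac f2Z^2-(Z+rK')(fqZ+nK)\right]dr ,\tag{A2}
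$$

where $\mathcal R=8\pi r^2\delta\rho$. The first term is absent outside the star. The Hamiltonian constraint is

$$
\mathcal R=(rx)'+(n+1)Z-eK,\qquad x\equiv fZ+(n+D)K .\tag{A3}
$$

We complete the square using

$$
\frac{q\mathcal R^2}{2e}=\frac{q}{2e}\Big(\mathcal R-\frac{e\phi}{q}\Big)^2+\phi\mathcal R-\frac{e\phi^2}{2q},\qquad \phi=\Lambda x-qK,\qquad \frac1\Lambda=\frac Dq+\frac{n}{1+q}.
$$

Insert Eq. (A3) in $\phi\mathcal R$. Outside the square, the terms containing derivatives are

$$
\Lambda x(rx)'-q(rxK)'+r\,[q(n+D)-n]\,KK' .
$$

Integrate these by parts with Eq. (A1) and eliminate $Z$ in favor of $x$. Everything outside the square then reduces to $1/2f$ times

$$
n(n+1)K^2+2(n+1)\,[q-(n+D)\Lambda]\,xK+\Xi\,x^2,\tag{A4}
$$

where

$$
\Xi=2(n+1)\Lambda-1-2q+\Lambda^2\left[\frac{nf}{1+q}-\frac{n(\hat w+\Gamma)}{(1+q)^2}-\frac{D\Gamma}{q^2}\right]=\frac{n\Lambda^2(n+1+2f)}{(1+q)^2}.
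$$

The last equality uses the third identity in Eq. (A1). We also have $q-(n+D)\Lambda=-n\Lambda/(1+q)$. With $y=\Lambda x/(1+q)$, we arrive at

$$
16\pi U=\int_0^\infty A\left[\frac{q}{2e}\Big(\mathcal R-\frac{e\phi}{q}\Big)^2+\frac{n(n+1)}{2f}(K-y)^2+ny^2\right]dr\ge0 .\tag{A5}
$$

## Appendix B: Newtonian stellar fluid

Take $\ell=2$ and $\rho=\rho_c(1-x^2)$, where now $x=r/R$. Equation (20) reduces to Clairaut's equation. Its regular solution is

$$
W=\epsilon R\sum_{k\ge0}a_kx^{2k+1},\qquad a_0=1,\qquad a_{k+1}=\frac35\,\frac{2k^2+9k+2}{(k+1)(2k+7)}\,a_k .
$$

Matching to Eq. (5) gives $\epsilon^2=10\pi R/(M\Sigma)^2$, with $\Sigma=\sum_k(2k+2)a_k\approx4.04$. The vorticity is

$$
\varpi_{\rm eq}=\epsilon R\,x^3F(x),\qquad F=\frac13\sum_{k\ge1}k(2k+5)\,a_k\,x^{2k-2}.
$$

In units $R=\rho_c=1$, we have $\mathcal Lj=-\frac16(j'/\rho)'+j/(\rho x^2)$, and

$$
x^{-3}\mathcal L\big(\rho^2x^{2k+3}\big)=\lambda_kx^{2k}-\tfrac13k(2k+5)\,x^{2k-2},\qquad \lambda_k=\tfrac13(2k^2+11k+11).
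$$

The map $P\mapsto x^{-3}\mathcal L(\rho^2x^3P)$ is triangular on even polynomials and symmetric for the weight $x^6(1-x^2)^2$. Its eigenfunctions are therefore the corresponding orthonormal Jacobi polynomials $P_n(x^2)$, with eigenvalues $\lambda_n$.

If $c_{\rm ins}^2-c_{\rm eq}^2=\delta\,(1-x^2)$ for a constant $\delta$, then $j_n\propto\rho^2x^3P_n$ are the $g$-modes of Sec. VI. We find

$$
\omega_n^2=\frac{4\delta}{\lambda_nR^2},\qquad I_n=\frac{75R^3}{4M\Sigma^2\lambda_n}\left[\int_0^1x^6(1-x^2)^2F\,P_n\,dx\right]^2 .
$$

Integrating the series term by term gives $(I_0,I_1,I_2)\approx(3.20,\,0.17,\,0.01)\times10^{-3}R^3/M$, and hence $\mathcal I\approx3.4\times10^{-3}R^3/M$.
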